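\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\W}{\mathcal W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Lacunary sequences and low-discrepancy dilations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every lacunary sequence $(a_n)$ of positive real numbers has a dilation $(a_nx)$ whose (unnormalized) discrepancy modulo one is $O(N^{1/4}\log^5N)$. This passes the square-root barrier with no arithmetic assumption on the sequence. A single $x$ achieves the same bound for any given countable family of geometric progressions with real ratios. For $a_n=\theta^n$ with $\theta$ algebraic, and for almost every $\theta$, we obtain a polylogarithmic bound, which is optimal up to the power of the logarithm. The proofs use a scale-by-scale selection resembling the one used by Bilyk and Feldheim for the small ball inequality.
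\end{abstract}

\section{Introduction}

The dilations of a {\it lacunary sequence} typically behave like independent random points, so that the {\it discrepancy} of the first $N$ terms is roughly $\sqrt N$. Far better dilations are known for the powers of an integer, where one can design the digits of $x$. For other sequences, even for $(3/2)^n$, we know of no earlier bound of the form $o(\sqrt N)$. In this paper we obtain the bound $N^{1/4}\log^5N$ for {\it every} lacunary sequence. The main estimate is proved in \S\ref{s.main}. In \S\ref{s.real} we apply it to infinite sequences and to real bases.

\subsection{Discrepancy of lacunary sequences}
The discrepancy of real numbers $y_1,\dots,y_N$ is
\[
\sup_J\big|\#\{n\le N:\ y_n \bmod 1\in J\}-N|J|\big|,
\]
where $J$ runs over the arcs of $\mathbb R/\mathbb Z$. It is subadditive under concatenation of sequences. Given a sequence $(a_n)$, we denote by $D_N(x)$ the discrepancy of $a_1x,\dots,a_Nx$. A sequence of positive reals is {\it lacunary} if $a_{n+1}/a_n\ge q$ for some $q>1$ and all $n$. We write $A\lesssim B$ for $A=O(B)$. In statements about infinite sequences we take $N\ge2$, and the constant may depend on the sequence and on $x$.

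The following bounds are known.

\noindent $\bullet$ Schmidt \cite{S72}: For any sequence and any $x$, $D_N(x)\gtrsim\log N$ for infinitely many $N$.

\noindent $\bullet$ Philipp \cite{Ph}, Fukuyama \cite{Fu}: For lacunary sequences of integers, and for $a_n=\theta^n$ with real $\theta>1$, almost every $x$ satisfies
\[
0<\limsup_{N\to\infty}\frac{D_N(x)}{\sqrt{N\log\log N}}<\infty .
\]

\noindent $\bullet$ Levin \cite{L99}: If $a_n=b^n$ with an integer $b\ge2$, then $D_N(x)\lesssim\log^2N$ for some $x$. Hofer and Larcher \cite{HoL} showed that this is the exact order for Levin's number in base $2$.

\noindent $\bullet$ Levin \cite{L79}: Given countably many reals $\theta>1$, there is one $x$ with $D_N(x)\lesssim\sqrt N\log^3N$ for each of the sequences $(\theta^n)$.

\noindent $\bullet$ Aistleitner, Becher, Scheerer, Slaman \cite{ABSS}: There is one $x$ with $D_N(x)\lesssim\sqrt N$ for all integer ratios. They note that the proof extends to computable real ratios.

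The search for the best dilation goes back to Korobov \cite{Ko}. The authors of \cite{ABSS} explain why $\sqrt N$ is a barrier for probabilistic constructions, and remark that passing it would take new ideas. We state the resulting problem for arbitrary lacunary sequences.

\begin{question}[The square-root barrier]\label{q}
Does every lacunary sequence have a dilation with $D_N(x)=o(\sqrt N)$? Given countably many reals $\theta>1$, is there one $x$ that does this for all the sequences $(\theta^n)$?
\end{question}

Theorem \ref{t.main} and Corollary \ref{c.real} answer both parts affirmatively.

The difficulty lies in near-relations between the terms. If $a_{n+1}=2a_n+c_n$, then the correlation between $\cos2\pi a_{n+1}x$ and $\cos4\pi a_nx$ is governed by $c_nx$. The case $c_n=1$ is the Erd\H os--Fortet example, see \cite{Kac}, but a lacunary sequence may have any $c_n\in[0,a_n]$. The following class excludes such behavior.

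\begin{definition}\label{d.sep}
A lacunary sequence is {\it separated} if there is $C$ such that, for all positive integers $n,n',h,h'$, the number $|ha_n-h'a_{n'}|$ is either zero or at least $a_n(2hh')^{-C}$.
\end{definition}

\subsection{Nested selection and the small ball inequality}
Bilyk and Feldheim \cite{BF} proved the two-dimensional small ball inequality by choosing nested dyadic squares. Whatever has been chosen so far, the next layer of Haar functions takes the desired sign on part of the current square. They showed that the selected squares form a binary net, and observed that these squares make up the support of Temlyakov's Riesz product \cite{Te}. They also pointed out that the same selection works for lacunary Fourier series, where it makes the sum large.

We use a similar freedom of choice at each scale to make many lacunary sums small at once. We express only a slight preference at each scale, for those continuations that reduce the errors accumulated so far. The result is a Riesz product whose coefficients depend on the earlier choices. The related work on online discrepancy is discussed in \S\ref{s.online}.

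\section{Dilations with small discrepancy}\label{s.main}

\begin{theorem}[Arbitrary lacunary sequences]\label{t.main}
For every lacunary sequence there is a dense set of $x\in\mathbb R$ such that
\[
D_N(x)\lesssim N^{1/4}\log^5N .
\]
\end{theorem}

When there are no near-relations, one can do much better.

\begin{theorem}[Separated sequences]\label{t.sep}
For every separated lacunary sequence there is a dense set of $x\in\mathbb R$ such that $D_N(x)\lesssim\log^{11}N$.
\end{theorem}

Both theorems are deduced in \S\ref{s.real} from a statement about finitely many frequencies. In this section $N$ exceeds a large absolute constant, all implicit constants are absolute, and
\[
\ell=\lceil\log_2N\rceil,\qquad L=40\ell .
\]

\begin{proposition}\label{p.finite}
Let $0<\lambda_1\le\dots\le\lambda_N$, with at most $R$ terms in every interval $[t,2t)$, where $1\le R\le N^{1/4}$. Color the indices arbitrarily. Let $I$ be a closed interval with $|I|\ge1/(N^2\lambda_1)$. Then there is a closed interval $I'\subset I$ of length $1/(N\lambda_N)$ with the following property. For every $x\in I'$, every $n$ and every color, the points $\lambda_kx$ with $k\le n$ of that color have discrepancy
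\begin{enumerate}
\item[(i)] $O(RN^{1/4}\ell^{9/2})$ in general;
\item[(ii)] $O(\ell^{10})$, if $R\le\ell$ and each number $|h\lambda_k-h'\lambda_{k'}|$ with $1\le h,h'\le N$ is either zero or at least $2^{-\ell^2/2}\lambda_k$.
\end{enumerate}
\end{proposition}

After describing the selection procedure we prove (ii), where the mechanism is easier to see, and then (i).

\subsection{Choosing $x$ one scale at a time}
Fix the probability density $\rho(g)=c\,g^{-4}\sin^4(\pi g/2)$ on $\mathbb R$, and put $c_0=\int|g|\rho(g)\,dg<\infty$. Its Fourier transform $\widehat\rho(\omega)=\int e^{2\pi i\omega g}\rho(g)\,dg$ vanishes for $|\omega|\ge1$.

We use two classical facts. {\it Bernstein's inequality} \cite[Ch.~11]{Bo} says that a finite sum $G(y)=\sum c_\omega e^{2\pi i\omega y}$ with real frequencies $|\omega|\le\Omega$ satisfies $\|G'\|_\infty\le2\pi\Omega\|G\|_\infty$. {\it Selberg's polynomials} \cite[Ch.~1]{Mo} for an arc $J$ are real trigonometric polynomials $P^\pm$ of degree at most $N$ with $P^-\le\mathbf 1_J\le P^+$ and $\int_0^1|P^\pm-\mathbf 1_J|\le1/(N+1)$.

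\smallskip\noindent{\it Rescaling.} It suffices to find one suitable point in the middle half of $I$. Indeed, $\lambda_N\ge2^{N/R-1}\lambda_1$, so the interval $I'$ centered at that point lies in $I$. Within $I'$ each $\lambda_kx$ moves by at most $1/N$, which increases the discrepancies by at most $2$.

Make an affine change of variable that takes the middle half of $I$ to $[-20c_0,20c_0]$. The points become $\lambda_nx+\gamma_n$, where the frequencies have been multiplied by a common factor and now satisfy $\lambda_1\gtrsim N^{-2}$. Delete the $O(R\ell^2)$ terms with $\lambda_n<2^{\ell^2}$. Their contribution is acceptable in both (i) and (ii).

\smallskip\noindent{\it Vectors.} Let
\[
\Phi(y)=\big(h^{-1/2}\cos2\pi hy,\ h^{-1/2}\sin2\pi hy\big)_{h=1}^N\in\mathbb R^{2N}.
\]
In the Euclidean norm, $|\Phi|\le\sqrt\ell$ and $|\Phi'|\le2\pi N$. We work in the orthogonal sum of copies of $\mathbb R^{2N}$, one for each color. Let $f_n(x)$ be the vector $\Phi(\lambda_nx+\gamma_n)$, placed in the copy of the color of $n$.

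A Selberg polynomial has $|\widehat P(h)|\le2/h$ for $1\le h\le N$, so $P=\int P+\ip w\Phi$ with $|w|\le4\sqrt\ell$. Let $\W$ consist, in each copy, of these vectors $w$ for the arcs with endpoints in $N^{-1}\mathbb Z$, and of the vectors $\Phi(i/(10N))$ for $0\le i<10N$. Then $\#\W\le N^4$. Put
\[
\|u\|=\max_{w\in\W}|\ip wu|\le4\sqrt\ell\,|u| .
\]
By approximating an arc from inside and outside, we see that the discrepancies to be estimated are at most $\|\sum_{k\le n}f_k(x)\|+3$. By Bernstein's inequality, $|\ip u{f_n(x)}|\le2\|u\|$ for all $u,n,x$.

\smallskip\noindent{\it Scales.} Under a measure $\mathbb P$, with expectation $\E$, let $g_1,g_2,\dots$ be independent with density $\rho$. They play the part of binary digits. Set
\[
x=\sum_{i\ge1}2^{-i}g_i,\qquad x_j=\sum_{i\le j}2^{-i}g_i,\qquad \F_j=\sigma(g_1,\dots,g_j),
\]
and $m_{n,j}(y)=\E f_n(y+x-x_j)$. Let $t_n=\lfloor\log_2\lambda_n\rfloor\ge\ell^2$. Averaging over $g_{t_n}$ annihilates every frequency of $f_n$, so $m_{n,j}=0$ for $j<t_n$. Define
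\[
\B_j=\{n:\ t_n\le j\le t_n+L\},\qquad
v_j(y,g)=\sum_{n\in\B_j}\big(m_{n,j}(y+2^{-j}g)-m_{n,j-1}(y)\big).
\]
Then $\int v_j(y,g)\rho(g)\,dg=0$. The set $\T=\{j:\B_j\ne\emptyset\}$ of {\it active} scales has at most $N(L+1)$ elements. With $b=R(L+1)$ and $B=2b\sqrt\ell$ we have
\begin{equation}\label{e.v}
\#\B_j\le b,\qquad |v_j|\le B,\qquad |\ip u{v_j}|\le4b\|u\| .
\end{equation}
The matrices $\Sigma_j(y)=\int v_j(y,g)v_j(y,g)^{\mathsf T}\rho(g)\,dg$ satisfy $0\le\Sigma_j(y)\le B^2$ as quadratic forms. From now on we abbreviate
\[
v_j=v_j(x_{j-1},g_j),\qquad \Sigma_j=\Sigma_j(x_{j-1}),\qquad S_j=v_1+\dots+v_j .
\]

\smallskip\noindent{\it Weights.} We call $\F_j$-measurable functions $\tau_j$ {\it admissible} if $|\tau_j|\le1/2$, $\E[\tau_j\,|\,\F_{j-1}]=0$, and $\tau_j=0$ for $j\notin\T$. They define the Riesz product
\[
d\mu=\prod_j(1+\tau_j)\,d\mathbb P .
\]
This is a probability measure under which $g_j$ has conditional density $(1+\tau_j)\rho$ given $\F_{j-1}$.

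\begin{lemma}\label{l.red}
For any admissible weights, the following holds with $\mu$-probability at least $3/4$: $|x|\le20c_0$, and all the discrepancies in Proposition \ref{p.finite} are at most $\max_j\|S_j\|+O(R\ell^2)$.
\end{lemma}

\begin{proof}
Since $\E_\mu|g_i|\le2c_0$, we have $|x|\le20c_0$ with probability at least $0.9$. For $s=t_k+L$,
\[
\E_\mu|m_{k,s}(x_s)-f_k(x)|\le2\pi N\lambda_k\cdot3c_02^{-s}\lesssim N2^{-L}.
\]
So with probability at least $0.9$ the sum of these differences over all $k$ is at most $1$. Given $n$, take $j=t_n$. By telescoping, an index $k$ with $t_k+L<j$ contributes $m_{k,t_k+L}(x_{t_k+L})$ to $S_j$. All other contributions to $S_j$ and to $\sum_{k\le n}f_k(x)$ come from $k\in\B_j$. Hence the two sums differ by at most $1+2b\sqrt\ell$ in the Euclidean norm, and by $O(R\ell^2)$ in the norm $\|\cdot\|$.
\end{proof}

It remains to choose weights that keep $S_j$ small. We record two elementary inequalities. If $Y$ has mean zero and $|Y|\le1$, then
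\begin{equation}\label{e.exp}
\E e^Y\le1+\E Y^2\le\exp(\E Y^2).
\end{equation}
If $P$ is a symmetric matrix with $0\le P\le1$, then
\begin{equation}\label{e.con}
|(1-P)w|^2\le|w|^2-\ip w{Pw}.
\end{equation}

\subsection{Proof for separated frequencies (Proposition \ref{p.finite}(ii))}\label{s.sep}
Let $d=\ell^2$, $\eta=\ell^{-12}$ and $X=40\ell^{15/2}$. Note that $b\lesssim\ell^2$ and $B\lesssim\ell^{5/2}$.

The frequencies of $\Sigma_j(y)$ have the form $\pm h\lambda_k\pm h'\lambda_{k'}$ with $k,k'\in\B_j$. By hypothesis, each nonzero one has modulus at least $2^{j-L-\ell^2/2}\ge2^{j-d+1}$, and is annihilated by averaging over $g_{j-d+1}$. Therefore, for $j\ge d$,
\[
\overline\Sigma_j=\E[v_jv_j^{\mathsf T}\,|\,\F_{j-d}]
\]
is a {\it nonrandom} matrix.

Put $U_j=0$ and $\tau_j=0$ for $j<d$. For $j\ge d$ define recursively
\[
\sigma_j=-\eta\ip{U_{j-d}}{v_j}\,\mathbf 1\{\|U_{j-d}\|\le X\},\qquad
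\Pi_j=\prod_{j-d<i<j}(1+\tau_i),\qquad \tau_j=\frac{\sigma_j}{\Pi_j},
\]
\[
\xi_j=v_j-\E_\mu[v_j\,|\,\F_{j-d}],\qquad U_j=(1-\eta\overline\Sigma_j)U_{j-d}+\xi_j .
\]
By \eqref{e.v}, $|\sigma_j|\le4b\eta X\le1/(10d)$. Induction gives $|\tau_j|\le1/(5d)$ and $\Pi_j\ge4/5$, so the weights are admissible.

Given $\F_{j-d}$, the conditional density of $\mu$ on $\F_j$ with respect to $\mathbb P$ is $\Pi_j+\sigma_j\le2$. Since $\E[\Pi_jv_j\,|\,\F_{j-1}]=0$, we get
\begin{equation}\label{e.drift}
\E_\mu[v_j\,|\,\F_{j-d}]=-\eta\overline\Sigma_jU_{j-d}\quad\text{when }\|U_{j-d}\|\le X .
\end{equation}
In all cases $|\xi_j|\le2B$ and $\E_\mu[\ip w{\xi_j}^2\,|\,\F_{j-d}]\le2\ip w{\overline\Sigma_jw}$.

Fix $T\in\T$ and a unit vector $w$. Set $w_T=w$ and $w_{j-d}=(1-\eta\overline\Sigma_j)w_j$. Summing over $d\le j\le T$ with $j\equiv T \pmod d$, we have
\[
\ip w{U_T}=\sum_j\ip{w_j}{\xi_j},\qquad \eta\sum_j\ip{w_j}{\overline\Sigma_jw_j}\le1,
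\]
where the inequality follows from \eqref{e.con}. The $w_j$ are nonrandom, so the first sum is a martingale. Repeated use of \eqref{e.exp} gives $\E_\mu\exp(\sqrt\eta\ip w{U_T})\le e^2$. Thus $\ip w{U_T}>10\ell^7$ has probability at most $N^{-10}$.

At inactive scales $U_j=U_{j-d}$. A union bound over $T\in\T$ and the normalized vectors of $\pm\W$ shows that $\max_j\|U_j\|\le X$ with probability $1-O(N^{-4})$. On this event \eqref{e.drift} gives $U_j-U_{j-d}=v_j$ for all $j$. Hence $S_j=U_j+\dots+U_{j-d+1}$ and $\|S_j\|\le dX\lesssim\ell^{10}$. Lemma \ref{l.red} completes the proof. \qed

\subsection{Proof for arbitrary frequencies (Proposition \ref{p.finite}(i))}\label{s.gen}
The covariance matrices are now random. Consequently the vectors $w_j$ depend on the future, and $\sum\ip{w_j}{\xi_j}$ is no longer a martingale. The additional observation is that a {\it small sample} of the matrices $\Sigma_k$ is sensitive to only a few of the digits $g_j$.

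Let $Q=N^7$. For $A\subset\T$ put $M(A)=\sum_{k\in A}\#\B_k$ and
\[
\Lambda(A)=\Big\{\sum_{k\in A}\sum_{n\in\B_k}c_{k,n}\lambda_n:\ c_{k,n}\in\mathbb Z,\ |c_{k,n}|\le Q\Big\}.
\]
Call $j\in\T$ a {\it pivot} of $A$ if $2^{j-L}\le|\omega|\le2^{j+L}$ for some $\omega\in\Lambda(A)$. Let $E(A)$ be the set of pivots.

\begin{lemma}\label{l.pivot}
We have $\#E(A)\lesssim\ell^2M(A)$.
\end{lemma}

\begin{proof}
Choose $r\ge\#E(A)/(2L+1)$ pivots at mutual distance at least $2L+1$. The corresponding $\omega_1,\dots,\omega_r\in\Lambda(A)$, taken in increasing order of the pivots, satisfy $|\omega_{i+1}|\ge2|\omega_i|$. So their $2^r$ subset sums are distinct. Each subset sum is a combination of the $M(A)$ generators with integer coefficients of modulus at most $rQ$. Thus $2^r\le(2rQ+1)^{M(A)}$. As $r\le\#\T\le N^2$, this gives $r\le10\ell M(A)$.
\end{proof}

Let $F$ be the Fej\'er kernel of degree $Q$. It is a probability density on $\mathbb R/\mathbb Z$ with mass at most $1/(2Q\delta)$ outside $[-\delta,\delta]$. For $z=(z_{k,n})_{k\in A,\,n\in\B_k}$ in $(\mathbb R/\mathbb Z)^{M(A)}$ put
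\[
\varphi(z)=\prod_{k\in A}\prod_{n\in\B_k}F(z_{k,n}-\lambda_nx_{k-1}),\qquad
\varphi_j(z)=\E[\varphi(z)\,|\,\F_j].
\]
These are probability densities in $z$. The first describes a slightly blurred record of the phases that determine $\Sigma_k$ for $k\in A$.

\begin{lemma}\label{l.insens}
If $j\in\T\setminus E(A)$, then $\int|\varphi_j-\varphi_{j-1}|\,dz\le2\pi2^{-L}(|g_j|+c_0)$.
\end{lemma}

\begin{proof}
Fix $g_1,\dots,g_{j-1}$ and regard $\varphi_j$ as a function $\varphi_j(z;y)$ of $y=x_j\in\mathbb R$. For a measurable $\psi$ with $|\psi|\le1$, let $G(y)=\int\psi(z)\varphi_j(z;y)\,dz$. Then $|G|\le1$ on $\mathbb R$.

Expanding the kernels shows that $G$ is a finite sum of exponentials with frequencies $\omega=\omega'+\omega''\in\Lambda(A)$. Here $\omega'$ comes from $k=j+1$ and $\omega''$ from all $k\ge j+2$. We have $|\omega'|\le Qb\,2^{j+2}$. Averaging over $g_{j+1}$ multiplies the term by $\widehat\rho(2^{-j-1}\omega'')$, so only terms with $|\omega''|<2^{j+1}$ survive. These have $|\omega|\le2^{j+L}$. Since $j$ is not a pivot, they in fact have $|\omega|<2^{j-L}$.

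Bernstein's inequality and the supremum over $\psi$ now give
\[
\int|\varphi_j(z;y)-\varphi_j(z;y')|\,dz\le2\pi2^{j-L}|y-y'| .
\]
Take $y=x_j$ and $y'=x_{j-1}+2^{-j}g'$, and average over $g'$ with density $\rho$.
\end{proof}

\noindent{\it The weights.} Set
\[
p=N^{-1/2}\ell^{-3},\qquad \kappa=B^{-2},\qquad X=1000\,\ell^{3/2}Bp^{-1/2}\asymp RN^{1/4}\ell^{9/2}.
\]
Let $A$ be a random subset of $\T$ containing each element independently with probability $p$. We write $\mathbf P$ and $\mathbf E$ for probability and expectation over $A$ alone. Starting from $U_0^A=0$, define recursively, for all $A$ at once,
\begin{align*}
u_j&=\mathbf E\big[\mathbf 1_A(j)\,U^A_{j-1}\big],\\
\tau_j&=-\kappa\ip{u_j}{v_j}\,\mathbf 1\{\|u_j\|\le2pX\},\\
\xi_j&=v_j-\E[(1+\tau_j)v_j\,|\,\F_{j-1}],\\
U^A_j&=\big(1-\kappa\mathbf 1_A(j)\Sigma_j\big)U^A_{j-1}+\mathbf 1\{j\notin E(A)\}\,\xi_j .
\end{align*}
By \eqref{e.v},
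\begin{equation}\label{e.tau}
|\tau_j|\le\tau:=8\kappa bpX=4000\,\ell\sqrt p,
\end{equation}
so the weights are admissible. The $\xi_j$ are martingale differences under $\mu$, with
\begin{equation}\label{e.xi}
|\xi_j|\le2B,\qquad \E_\mu[\ip w{\xi_j}^2\,|\,\F_{j-1}]\le2\ip w{\Sigma_jw}.
\end{equation}
Because of the averaging in $u_j$, the measure $\mu$ does not depend on any particular $A$. This is essential in the next proof.

\begin{lemma}\label{l.key}
For every $T\in\T$ and every unit vector $w$,
\[
(\mu\times\mathbf P)\big\{\ip w{U^A_T}>250\,\ell Bp^{-1/2}\big\}\le N^{-14}.
\]
\end{lemma}

\begin{proof}
Set $w_T=w$ and $w_{j-1}=(1-\kappa\mathbf 1_A(j)\Sigma_j)w_j$. Then
\[
\ip w{U^A_T}=\sum_{j\le T,\ j\notin E(A)}\ip{w_j}{\xi_j}.
\]
Let $V=\sum_{j\le T}\ip{w_j}{\Sigma_jw_j}$ and $V_0=100\,\ell B^2/p$.

\smallskip
{\it Step 1: the sample controls the whole variance.} Fix all the digits $g_i$. For $j\in\T$ with $j\le T$, the number $\beta_j=\kappa\ip{w_j}{\Sigma_jw_j}\in[0,1]$ depends only on $A\cap(j,T]$. By \eqref{e.con}, $\sum\mathbf 1_A(j)\beta_j\le1$. Conditionally on $A\cap(j,T]$, the mean of $\exp(-\mathbf 1_A(j)\beta_j)$ is
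\[
1-p(1-e^{-\beta_j})\le e^{-p\beta_j/2}.
\]
Revealing $A$ backwards, we obtain $\mathbf E\exp\sum(p/2-\mathbf 1_A(j))\beta_j\le1$. Hence $\mathbf E\exp(p\kappa V/2)\le e$, and
\begin{equation}\label{e.V}
(\mu\times\mathbf P)\{V>V_0\}\le e^{1-50\ell}\le N^{-50}.
\end{equation}

Next, $M(A)$ is a sum of independent variables in $[0,b]$, with mean at most $pN(L+1)$. By Chernoff's bound,
\begin{equation}\label{e.M}
\mathbf P\{M(A)>2pN(L+1)\}\le e^{-pN/(3R)}\le N^{-50}.
\end{equation}
From now on fix $A$ with $M(A)\le2pN(L+1)$, and write $E=E(A)$. Let $\mathcal A$ be the event that $\ip w{U^A_T}>250\,\ell Bp^{-1/2}$ and $V\le V_0$. By \eqref{e.V} and \eqref{e.M}, it suffices to show that $\mu(\mathcal A)\le4N^{-15}$.

\smallskip
{\it Step 2: removing the weights at the pivots.} Consider the probability measure $d\mu'=\prod_{j\notin E}(1+\tau_j)\,d\mathbb P$, with the same functions $\tau_j$. Under $\mu'$, the digit $g_j$ has conditional density $\rho$ if $j\in E$ or $j\notin\T$. Otherwise it has the same conditional density as under $\mu$. By Lemma \ref{l.pivot} and \eqref{e.tau},
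\[
\tau^2\,\#E\lesssim p^2N\ell^5=\ell^{-1}.
\]
Successive conditioning therefore gives
\[
\E_{\mu'}\Big(\frac{d\mu}{d\mu'}\Big)^2=\E_{\mu'}\prod_{j\in E}(1+\tau_j)^2\le(1+\tau^2)^{\#E}\le e .
\]
By the Cauchy--Schwarz inequality, it suffices to show that $\mu'(\mathcal A)\le4N^{-30}$.

\smallskip
{\it Step 3: recovering a martingale.} The vectors $m_{n,k-1}(y)$ and $m_{n,k}(y+2^{-k}g)$ depend on $y$ only through $\lambda_ny\bmod1$. In the formula for $\Sigma_k(y)$, replace these phases by arbitrary values $z_{k,n}$. This gives nonrandom matrices $\Sigma_k[z]$ for $k\in A$, again between $0$ and $B^2$. Define $w_j[z]$ by the same recursion as $w_j$, with $\Sigma_k[z]$ in place of $\Sigma_k$. For fixed $z$ these vectors are nonrandom, and $|w_j[z]|\le1$.

Put $\epsilon=\sqrt p/B$ and
\[
Y_j[z]=\epsilon\ip{w_j[z]}{\xi_j}-2\epsilon^2\ip{w_j[z]}{\Sigma_jw_j[z]} .
\]
Define $Z_0[z]=1$. If $j\le T$, $j\in\T\setminus E$ and $Z_{j-1}[z]<N^{30}$, let $Z_j[z]=Z_{j-1}[z]e^{Y_j[z]}$. Otherwise let $Z_j[z]=Z_{j-1}[z]$. As $2B\epsilon\le1$, we have $Z_j[z]\le eN^{30}$. By \eqref{e.exp} and \eqref{e.xi}, $Z_j[z]$ is a $\mu'$-supermartingale for each $z$.

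Let $W_j=\E_{\mu'}\int Z_j[z]\varphi_j(z)\,dz$, so that $W_0=1$. If $j\in E$ or $j\notin\T$, then $Z_j=Z_{j-1}$ and $\E_{\mu'}[\varphi_j\,|\,\F_{j-1}]=\varphi_{j-1}$. Hence $W_j=W_{j-1}$. If $j\in\T\setminus E$, we first replace $\varphi_j$ by $\varphi_{j-1}$ using Lemma \ref{l.insens}, and then use the supermartingale property. This gives
\[
W_j\le W_{j-1}+O(N^{30}2^{-L}).
\]
There are at most $N^2$ such $j$. For $j\ge\max\T$ we have $\varphi_j=\varphi$ and $Z_j=Z_T$. Therefore
\begin{equation}\label{e.W}
\E_{\mu'}\int Z_T[z]\varphi(z)\,dz\le2 .
\end{equation}

Call $z$ {\it accurate} if every $z_{k,n}$ is within $\delta=N^{-5}$ of $\lambda_nx_{k-1}$ modulo one. The accurate $z$ have $\varphi$-mass at least $1-N^2/(2Q\delta)=1/2$. For such $z$, replacing the true phases changes $v_k(x_{k-1},g)$ by at most $4\pi bN\delta$ for every $g$. So $\kappa(\Sigma_k[z]-\Sigma_k)$ has operator norm at most $4\pi N\delta$. All factors in the recursion are contractions, and hence
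\[
|w_j[z]-w_j|\le4\pi N\delta\,\#\T\le N^{-2}.
\]
It follows that on $\mathcal A$, for every accurate $z$,
\[
\sum_{j\le T,\ j\in\T\setminus E}Y_j[z]\ \ge\ \epsilon\ip w{U^A_T}-2\epsilon^2V-1\ \ge\ 250\ell-200\ell-1\ \ge\ \ln N^{30}.
\]
Whether or not the process has been stopped, this implies $Z_T[z]\ge N^{30}$. Now \eqref{e.W} yields $\mu'(\mathcal A)\le4N^{-30}$.
\end{proof}

We can now finish the proof. Apply Lemma \ref{l.key} to all $T\in\T$ and the normalized vectors of $\pm\W$. Since $U_j^A$ does not change at inactive scales,
\[
(\mu\times\mathbf P)\big\{\max_j\|U_j^A\|>X\big\}\le2N^{-8}.
\]
By Markov's inequality, outside a set of $\mu$-measure $2N^{-5}$ the digits are such that
\[
\mathbf P\big\{\max_j\|U^A_j\|>X\big\}\le N^{-3}.
\]
We always have $\|U_j^A\|\le8\sqrt\ell\,B\,\#\T\le N^2$. So for such digits and all $j$,
\[
\|\mathbf EU_j^A\|\le X+N^{-1},\qquad \|u_j\|\le pX+N^{-1}\le2pX .
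\]
In particular the indicator in the definition of $\tau_j$ always equals one, and $v_j=\xi_j-\kappa\Sigma_ju_j$.

Let $\pi_j=\mathbf P\{j\in E(A)\}$. Averaging the recursion for $U_j^A$ over $A$ gives $\mathbf EU^A_j-\mathbf EU^A_{j-1}=v_j-\pi_j\xi_j$. Hence
\begin{equation}\label{e.final}
S_j=\mathbf EU_j^A+\sum_{i\le j}\pi_i\xi_i .
\end{equation}
The coefficients $\pi_i$ are nonrandom, and by Lemma \ref{l.pivot}
\[
\sum_i\pi_i^2\le\mathbf E\,\#E(A)\lesssim pN\ell^3=N^{1/2}.
\]
By the Azuma--Hoeffding inequality and a union bound over $\W$ and $\T$, with $\mu$-probability at least $1-1/N$ the last sum in \eqref{e.final} has norm $O(\ell BN^{1/4})$ for every $j$. This is $O(X)$. Thus $\max_j\|S_j\|\lesssim X$ with probability at least $1-2/N$, and Lemma \ref{l.red} proves (i). \qed

\subsection{Similarities to online vector balancing}\label{s.online}
Tilting the law of the next point against the current discrepancy is the idea of the thinning strategy of Dwivedi, Feldheim, Gurel-Gurevich and Ramdas \cite{DFGR}. Linear feedback, together with the contraction \eqref{e.con}, comes from the self-balancing walk of Alweiss, Liu and Sawhney \cite{ALS}. The argument of \S\ref{s.sep} is an adaptation of these ideas.

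In those works the incoming points or vectors do not depend on the choices already made. Some assumption of this kind is necessary, as is well known: if each increment is $\pm$ a unit vector perpendicular to the current sum, then $|S_j|^2=j$ whatever signs are chosen. In our problem the covariances do depend on the earlier choices. What rules out this example is that they depend on them through the phases $\lambda_nx$. Lemmas \ref{l.pivot} and \ref{l.insens}, combined with the averaging over $A$, are the way we exploit this.

\section{Infinite sequences and real bases}\label{s.real}

We now apply Proposition \ref{p.finite} on nested intervals. The colors allow us to treat several sequences at once, and Theorem \ref{t.main} is the case of one sequence.

\begin{theorem}\label{t.family}
Let $(a^{(i)}_n)$, $i=1,2,\dots$, be finitely or countably many lacunary sequences, with counting functions $\nu_i(t)=\#\{n:a_n^{(i)}<t\}$. Assume that for each $i$ we have $\nu_i(t)\asymp\nu_1(t)$ as $t\to\infty$. Then every interval contains an $x$ such that $D_N(x)\lesssim N^{1/4}\log^5N$ for each of the sequences.
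\end{theorem}

\begin{proof}
Put $y_s=a^{(1)}_{2^s}$. At stage $s$ we treat the terms of the first $i_s$ sequences that lie in $[y_s,y_{s+1})$, colored according to their sequence. Let $N_s\ge2^s$ be their number. Let $i_s$ increase so slowly that every sequence is eventually included and, for all large $s$, we have $N_s\le s2^s$ with at most $s^{1/4}$ of these terms in any interval $[t,2t)$.

Start at a large $s_0$, with a closed subinterval $I_{s_0}$ of the given interval such that $|I_{s_0}|\ge1/y_{s_0}$. Proposition \ref{p.finite}(i), applied to $I_s$, gives $I_{s+1}\subset I_s$ with
\[
|I_{s+1}|\ge\frac1{N_sy_{s+1}}\ge\frac1{N_{s+1}^2y_{s+1}},
\]
so the construction continues. Let $x\in\bigcap I_s$. Within stage $s$, every initial segment of each included sequence has discrepancy $O(2^{s/4}s^5)$.

Fix $i$. Only finitely many terms of the $i$th sequence are not treated. If $N$ is large and $y_s\le a_N^{(i)}<y_{s+1}$, then
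\[
2^s=\nu_1(y_s)+1\lesssim\nu_i(y_s)+1\le N .
\]
Summing over the stages up to $s$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sep}]
Use the same construction for one sequence, so that $N_s=2^s$ and $R$ is bounded. For large $s$ we have $(2N_s^2)^{-C}\ge2^{-s^2/2}$, so part (ii) of Proposition \ref{p.finite} applies. Stage $s$ contributes $O(s^{10})$, and there are $O(\log N)$ stages.
\end{proof}

Geometric progressions have comparable counting functions. We therefore obtain the following improvement of the bounds of \cite{L79,ABSS} for real ratios.

\begin{corollary}\label{c.real}
For every countable set of reals $\theta>1$ there is a dense set of $x$ such that $D_N(x)\lesssim N^{1/4}\log^5N$ for each of the sequences $(\theta^n)$.
\end{corollary}

For most individual ratios, the answer is determined up to the power of the logarithm.

\begin{corollary}\label{c.alg}
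If $\theta>1$ is algebraic, and also for almost every $\theta>1$, the sequence $(\theta^n)$ has a dilation with $D_N(x)\lesssim\log^{11}N$.
\end{corollary}

\begin{proof}
We check Definition \ref{d.sep}. Let $k\ge0$ and $h,h'\ge1$ be integers. If $\theta^k\ge2h'$, then $|h\theta^k-h'|\ge\theta^k/2$, which is more than enough. Otherwise $k\lesssim\log(2h')$, and a factor $\theta^k$ can be absorbed into a power of $2hh'$. So it suffices to show that in this range $|h\theta^k-h'|$ is zero or at least $(2hh')^{-C}$. The case $k=0$ is trivial.

If $\theta$ is algebraic, choose an integer $u\ge1$ such that $u\theta$ is an algebraic integer. Then $u^k(h\theta^k-h')$ is an algebraic integer, and both $u^k$ and all conjugates of this number are at most $(2hh')^{O(1)}$ in modulus. If it is nonzero, its norm is at least one in modulus, which gives the bound.

For $k\ge1$, the set of $\theta>1$ with $|h\theta^k-h'|<(2hh')^{-2}k^{-1}$ has measure at most $2(2hh'k)^{-2}$. This is summable over $h,h',k$. So almost every $\theta$ lies in only finitely many of these sets, and the bound follows after enlarging $C$.
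\end{proof}

\subsection{Extension to slower growth}
Proposition \ref{p.finite} also allows the ratios $a_{n+1}/a_n$ to tend to one.

\begin{corollary}
Let $0<\alpha<1/4$ and $c>0$. If $a_1>0$ and $a_{n+1}/a_n\ge1+cn^{-\alpha}$ for all $n$, then $D_N(x)\lesssim N^{1/4+\alpha}\log^5N$ for a dense set of $x$.
\end{corollary}

\begin{proof}
Among the terms with $2^s\le n<2^{s+1}$, at most $R=O(2^{\alpha s})$ lie in any interval $[t,2t)$. For large $s$ this is at most $2^{s/4}$. Repeat the proof of Theorem \ref{t.family} for one sequence with this $R$.
\end{proof}

\section{The exponent in the general case}

We do not claim that the exponent $1/4$ is optimal. It arises from a balance in \eqref{e.final}. Up to logarithms, a sample of density $p$ controls the first term to within $p^{-1/2}$. The sample has about $pN$ pivots, which contribute $(pN)^{1/2}$ to the second term. Step 2 of Lemma \ref{l.key} imposes the same restriction, $p\lesssim N^{-1/2}$. We know of no lacunary sequence for which the best dilation is worse than polylogarithmic, and we leave open whether the conclusion of Theorem \ref{t.sep} holds without separation.

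\end{document}
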